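\documentclass[12pt]{amsart}
\usepackage[a4paper,centering,margin=2.5cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}

\title{How many $3$-spheres come from oriented matroids?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boundaries of simplicial matroid polytopes lie between polytopal spheres and arbitrary
simplicial spheres. We show that in dimension three they are far from both classes:
on $n$ vertices their number is at least $2^{\Omega(n^{3/2})}$ and at most
$2^{O(n^{2-\varepsilon})}$, for some $\varepsilon>0$. Hence almost no triangulated
$3$-sphere comes from an oriented matroid, and almost none of those that do is polytopal.

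The upper bound follows from a structure theorem. A matroid $3$-sphere has only
$O(n^{2-\delta})$ edge-disjoint triangles, and all but subquadratically many of its
facets lie in large joins of two paths.
\end{abstract}

\maketitle

\section{Introduction}

Our reference for oriented matroids is \cite{BLSWZ}. The faces of a convex polytope can
be read from the oriented matroid of its vertices. The same rule attaches a sphere to
every matroid polytope, realizable or not. We call the simplicial spheres obtained in
this way \emph{matroid spheres}. Every polytopal sphere is a matroid sphere, and small
examples show that matroid spheres differ both from polytopal spheres and from general
ones \cite[Chapter 9]{BLSWZ}.

Goodman and Pollack \cite{GP} and Alon \cite{Alon} proved that there are only
$2^{O(n\log n)}$ polytopes with $n$ vertices in any fixed dimension. Kalai \cite{Kalai}
constructed far more spheres in each dimension at least four. Pfeifle and Ziegler
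\cite{PZ} did so in dimension three, where Nevo, Santos and Wilson \cite{NSW} later
obtained $2^{\Omega(n^2)}$ spheres. These results leave the position of the intermediate
class open:

\begin{quote}
\emph{Are most simplicial spheres matroid spheres? Are most matroid spheres polytopal?}
\end{quote}

\subsection{Scope and results}
We answer both questions in dimension three, the first dimension in which the classes
differ. Let $s(n)$ be the number of simplicial $3$-spheres on $n$ labeled vertices. Let
$m(n)$ and $p(n)$ be the numbers of matroid spheres and of polytopal spheres among them.

\begin{theorem}\label{thm:main}
There is $\varepsilon>0$ such that
$$2^{\Omega(n^{3/2})}\le m(n)\le 2^{O(n^{2-\varepsilon})}.$$
In particular, $m(n)/s(n)\to0$ and $p(n)/m(n)\to0$.
\end{theorem}

To our knowledge, the only bounds available before were those inherited from polytopes
and from spheres, namely $2^{\Omega(n\log n)}\le m(n)\le 2^{O(n^2\log n)}$.

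For a simplicial $3$-sphere $\Delta$, let $\kappa(\Delta)$ be the largest number of
pairwise edge-disjoint triangles of $\Delta$. Most of the paper is devoted to the
following statement.

\begin{theorem}\label{thm:triangles}
There is $\delta>0$ such that every matroid $3$-sphere $\Delta$ with $n$ vertices
satisfies $\kappa(\Delta)=O(n^{2-\delta})$.
\end{theorem}

The values of $\varepsilon$ and $\delta$ given by our proof are very small. We do not
determine the order of $\log m(n)$, and we do not treat higher dimensions.

\subsection{Motivations and related work}\mbox{}

$\bullet$ There are $2^{\Theta(n^4)}$ uniform oriented matroids of rank five
\cite[Section 7.4]{BLSWZ}, far more than there are $3$-spheres. So the argument of
\cite{GP}, which counts whole order types, cannot be used here. Holleben and Yang
\cite{HY} recently pointed out that the estimates for oriented matroids do not specialize
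to matroid polytopes. Padrol \cite{Padrol} constructed many non-realizable neighborly
examples, with bounds of the form $2^{O(n\log n)}$ in fixed rank.

$\bullet$ The spheres of \cite{NSW} are made by carving many thin diagonal strips out of a
join of two paths and coning over each strip. Lemmas~\ref{lem:thin} and~\ref{lem:two} say,
roughly, that an oriented matroid cannot contain two such strips side by side. The main
work is to find two of them whenever $\kappa$ is quadratic.

$\bullet$ K\'arolyi and Solymosi \cite{KS} studied how many triangles in $\mathbb{R}^3$,
pairwise sharing at most a vertex, can be spanned by $n$ points.
Theorem~\ref{thm:triangles} concerns the analogous quantity for the faces of a matroid
polytope.

\subsection{Organization of the paper}
Section~\ref{sec:basic} fixes notation and collects the sampling lemmas.

Section~\ref{sec:general} proves the lower bound (Theorem~\ref{thm:lower}) and shows that
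there are few spheres with small $\kappa$ (Proposition~\ref{prop:count}).

Section~\ref{sec:grids} studies grids, the oriented matroid counterpart of joins of two
paths, and gives the forbidden configuration.

Section~\ref{sec:triangles} uses it to prove $\kappa=o(n^2)$ (Theorem~\ref{thm:little}).
Section~\ref{sec:power} improves this to a power saving and completes the proofs.

\section{Basic definitions and sampling}\label{sec:basic}

Throughout, $\M$ is a uniform acyclic oriented matroid of rank five on an $n$-set $E$,
with chirotope $\chi$. A set $\sigma\subset E$ is a \emph{face} if some nonzero covector
is zero on $\sigma$ and positive elsewhere. The faces form a simplicial $3$-sphere
$\Delta(\M)$, and $\M$ is a \emph{matroid polytope} if every element is a vertex.

Uniformity is no restriction. Every oriented matroid is a weak image of a uniform one of
the same rank \cite[Section 7.7]{BLSWZ}. Under this perturbation simplicial facets remain
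facets, so a simplicial boundary sphere does not change.

For $R\subseteq E$ with $|R|\ge5$, let $\Delta(R)$ be the sphere of the restriction of
$\M$ to $R$. It contains every face of $\Delta(\M)$ that lies in $R$. In a simplicial
$3$-sphere the number of facets is the number of edges minus the number of vertices. Thus
$\Delta(R)$ has at most $|R|^2$ facets and at most $|R|^2$ triangles. Links of vertices
are planar and links of edges are cycles. The \emph{degree} of an edge is the length of
its link.

\subsection{The topological picture}
By the theorem of Folkman and Lawrence \cite{FL}, we may regard the elements as oriented
pseudospheres in a centrally symmetric arrangement in $S^4$. Two elements meet in a
$2$-sphere, which we call a \emph{plane}. Three meet in a circle, which we call a
\emph{line}. Four meet in two antipodal \emph{cocircuits}, and no five meet. For a point
$z$, let $z^-$ be the set of elements that are negative at $z$. A \emph{witness} of a face
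$\sigma$ is a point that is zero on $\sigma$ and positive elsewhere.

A \emph{cell} is a closed cell of a subarrangement with at least five elements. Cells of
dimension one and two are \emph{segments} and \emph{polygons}. We use the following
standard facts freely \cite[Chapters 4, 5 and 7]{BLSWZ}.

\begin{itemize}
\item If an element is positive at all vertices of a cell, then it is positive on the
cell. The same holds for negative, nonnegative and nonpositive.
\item A cell has a connected graph and contains no two antipodal points.
\item An element that crosses a polygon does so along a single chord. Two chords meet at
most once.
\end{itemize}

Let $P(R)$ be the cell on which all elements of $R$ are nonnegative. Its vertices, edges
and polygons correspond to the facets, triangles and edges of $\Delta(R)$. Each vertex
lies in four edges and six polygons.

\subsection{Random restrictions}
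The first lemma is the sampling argument of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{lem:CS}
\textup{(a)} Let $R$ contain each element $e$ independently with probability $p_e$, where
$T=\sum_e p_e\ge1$. Then for fixed $i\ge0$,
$$\Ex\sum_{v}\Big(\sum_{e\in v^-}p_e\Big)^i=O(T^2),$$
where $v$ runs over the vertices of $P(R)$.

\textup{(b)} Let $X\subseteq E$ and $1\le\ell\le|X|$. There are $O(|X|^2\ell)$ triples in
$X$ whose line contains a point $z$ with $|z^-\cap X|\le2\ell$.
\end{lemma}

\begin{proof}
(a) Put $q=\sum_{e\in v^-}p_e$. Since $1-p\le(1-p/2)e^{-p/2}$, the probability that a
cocircuit $v$ is a vertex is at most $16e^{-q/2}$ times the same probability with all
$p_e$ halved. The function $q^ie^{-q/2}$ is bounded, and the halved sample has $O(T^2)$
vertices on average.

(b) Sample $X$ at rate $1/(4\ell)$. Each such triple becomes a face of the sample with
probability $\Omega(\ell^{-3})$. The sample has $O(|X|^2/\ell^2)$ triangles on average.
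\end{proof}

\begin{lemma}\label{lem:sixteen}
If $z$ is a cocircuit in $P(R)$, then $z^-$ is covered by the sets $v^-$ of at most $16$
vertices $v$ of $P(R)$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies on an element outside $R$. The line of its other three zeros meets
$P(R)$ in a segment. Both ends have one more zero in $R$ than $z$ has, and each element of
$z^-$ is negative at one of them. Repeat this at most four times.
\end{proof}

Let $ab$ be an edge of $\Delta(\M)$ with $a,b\notin R$. Let $Q_R(a,b)$ be the polygon in
which the plane $ab$ meets $P(R)$. The \emph{wedge} of $ab$ is the part of $P(R)$ where
$a$ and $b$ are nonpositive. Let $N_R(a,b)$ be the set of elements outside $R$ that are
nonpositive somewhere on the wedge. If $abc$ is a face disjoint from $R$, its witness
shows that $a,b,c\in N_R(a,b)$. The next lemma plays the role of a shallow cutting
\cite{Mat92}.

\begin{lemma}\label{lem:lists}
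For every $\beta>0$ there is $K$ with the following property. Let $R$ contain each element
independently with probability $1/u$, where $n/u\ge K$. With probability at least
$1-\beta$ there are at most $K(n/u)^2$ subsets of $E\setminus R$, called \emph{lists}, such
that:
\begin{enumerate}
\item each list has at most $Ku$ elements and is a union of at most $K$ sets $v^-$, with
$v$ a vertex of $P(R)$;
\item all but $\beta n^2$ of the edges $ab$ disjoint from $R$ are assigned a list that
contains $N_R(a,b)$;
\item for each list, at most $K$ elements of $R$ occur as sides of the polygons $Q_R(a,b)$
of the edges assigned to it.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $\gamma$ of $P(R)$, let $w(\gamma)$ be the number of elements that are negative
at one or both ends of $\gamma$. Say that a pair $ab$ \emph{marks} $\gamma$ if $a$ and $b$
are both among these elements. Lemma~\ref{lem:CS} gives
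$\Ex\sum w(\gamma)^i=O(n^2u^{i-2})$.

Let $D$ be a large constant. Call $ab$ \emph{tame} if it marks at most $D$ edges and the
following holds: whenever $e\in\{a,b\}$ crosses a marked edge of a polygon $\Pi$ of $P(R)$,
it is negative at no more than $D$ vertices of $\Pi$.

On average $O(n^2/D)$ pairs fail the first condition. For the second, there are on average
$O(n^2/(uD))$ pairs $(e,\Pi)$ with $e$ negative at more than $D$ vertices of $\Pi$, and $e$
crosses at most two edges of $\Pi$. So the edges with $w(\gamma)\le\sqrt D\,u$ account for
$O(n^2/\sqrt D)$ failing pairs. The other edges are marked by at most
$\sum w(\gamma)^3/(\sqrt D\,u)$ pairs, which is also $O(n^2/\sqrt D)$ on average.

Let $ab$ be a tame edge and let $z$ be a vertex of its wedge. If $z$ lies on an edge of
$P(R)$, that edge is marked, and we let $V(z)$ consist of its ends. Otherwise $z$ is the
crossing of the chords $a$ and $b$ in a polygon $\Pi$. Following $a$ in the direction in
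which $b$ is negative, we reach a marked edge. Hence $a$ is negative on an arc of at most
$D$ vertices of $\Pi$, and we let $V(z)$ consist of this arc and its two neighbors. In both
cases, an element outside $R$ that is nonpositive at $z$ is negative at a vertex in $V(z)$.
We also see that the wedge has $O(D)$ vertices.

Consider an edge $zz'$ of the wedge that does not lie on both $a$ and $b$. It lies in an
edge of $P(R)$, or it is part of a chord and has an end on a marked edge. By tameness,
$V(z)$ and $V(z')$ are at distance $O(D)$ in the graph of $P(R)$. An edge of the wedge
that lies on $a$, $b$ and some $r\in R$ can be bypassed along the polygon of the wedge in
the plane $ar$. Therefore all sets $V(z)$ lie in a ball of radius $O(D^2)$ about a single
vertex $v$.

Let $L_v$ be the union of the negative sets of the vertices in this ball, and assign it to
$ab$. Lists with different indices $v$ are regarded as different. Then
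$N_R(a,b)\subseteq L_v$. The ball has $O_D(1)$ vertices, and every side of $Q_R(a,b)$ passes
through one of them. Finally, delete the lists with more than $Ku$ elements. They contain
at most $\sum|L_v|^3/(Ku)$ pairs, which is $O_D(n^2/K)$ on average. Choose $D$ and then $K$
large, and apply Markov's inequality.
\end{proof}

\section{General bounds}\label{sec:general}

We begin with the lower bound. It uses many independent mutations, as does the standard
lower bound on the number of oriented matroids \cite[Section 7.4]{BLSWZ}. Compare also the
collapsible simplices of Erickson \cite{Erickson}.

\begin{theorem}\label{thm:lower}
We have $m(n)\ge2^{\Omega(n^{3/2})}$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.3]{NSW} there is a $4$-polytope with $n$ vertices and $\Theta(n^{3/2})$
facets that are triangular bipyramids. Let $\mathcal B$ be the family of their vertex
sets. Each $B\in\mathcal B$ has determinant zero, while every $5$-set that meets $B$ in
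four elements has nonzero determinant. So in any three-term Grassmann--Pl\"ucker relation
involving $B$, the two terms without $B$ are nonzero and have opposite signs.

Perturb the vertices slightly into general position, and then change the chirotope
arbitrarily on $\mathcal B$. The two terms just mentioned keep their signs. Thus the
three-term relations hold, and we obtain a uniform oriented matroid
\cite[Theorem 3.6.2]{BLSWZ}. A circuit that contains some $B\in\mathcal B$ keeps its signs
on $B$, where it has three of one sign and two of the other. The remaining circuits are
those of the perturbed polytope. Every circuit therefore has at least two elements of each
sign, so we have a matroid polytope.

Fix $e\in B$. All elements outside $B$ lie on one side of $B-e$, so $B-e$ is a facet for
exactly one of the two signs of $B$. The $2^{|\mathcal B|}$ spheres are thus distinct.
\end{proof}

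The rest of this section applies to arbitrary simplicial $3$-spheres. A facet $F$ is
\emph{$\rho$-regular} if there are distinct vertices
$x_{-\rho},\dots,x_{\rho+1},y_{-\rho},\dots,y_{\rho+1}$ such that all sets
$$F_{il}=\{x_i,x_{i+1},y_l,y_{l+1}\},\qquad |i|,|l|\le\rho,$$
are facets and $F=F_{00}$. We call this join of two paths a \emph{window} of $F$. Away from
its boundary, the four facets adjacent to $F_{il}$ are $F_{i\pm1,l}$ and $F_{i,l\pm1}$.

\begin{lemma}\label{lem:regular}
Let $\Delta$ be a simplicial $3$-sphere and $\kappa=\kappa(\Delta)$. All but $O(\kappa)$
edges have degree four, and all but $O(\rho^3\kappa)$ facets are $\rho$-regular.
\end{lemma}

\begin{proof}
Let $S$ be the edge set of a maximum family of edge-disjoint triangles. Every triangle has
an edge in $S$. Let $d(x)$ be the number of $S$-edges at $x$, so that $\sum d(x)=6\kappa$.
Since the link of $x$ is planar, at most $3d(x)$ triangles have two $S$-edges at $x$. Call a
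facet \emph{plain} if each of its triangles has exactly one $S$-edge. Then all but
$O(\kappa)$ facets are plain. A plain facet has exactly two $S$-edges, and they are
opposite.

For an edge $xy\notin S$, let $d(x,y)$ be the number of triangles $xyx'$ with $xx'\in S$.
A bipartite planar graph has at most twice as many edges as vertices. Applying this in the
link of $x$ gives
$$\sum_{y:\ d(x,y)\ge3}d(x,y)\le6d(x).$$
Call $xy\notin S$ \emph{good} if it has degree four and lies only in plain facets. If $xy$
lies only in plain facets, its link alternates between $S$-neighbors of $x$ and of $y$, so
its degree is $2d(x,y)$. It follows that all but $O(\kappa)$ edges are good. Moreover, $xy$
lies in at most $2d(x,y)$ plain facets.

Call a facet \emph{flat} if it is plain, its four edges outside $S$ are good, and its two
$S$-edges have degree at least $2\rho+2$. By the above, all but $O(\rho\kappa)$ facets are
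flat. Let $F$ be a facet such that, turning at most $\rho$ steps around one edge and then
at most $\rho$ steps around another, we always reach a flat facet. This excludes
$O(\rho^3\kappa)$ facets.

Let $x_0x_1$ and $y_0y_1$ be the $S$-edges of $F$. Let the $x_i$ run along the link of
$y_0y_1$, and the $y_l$ along the link of $x_0x_1$. We claim that every $F_{il}$ is a flat
facet with $S$-edges $x_ix_{i+1}$ and $y_ly_{l+1}$. This is clear if $i=0$ or $l=0$. In the
positive quadrant, $F_{il}$, $F_{i+1,l}$ and $F_{i,l+1}$ are by induction three of the four
facets around the good edge $x_{i+1}y_{l+1}$. The fourth is then $F_{i+1,l+1}$, and it is
flat by the choice of $F$. The other quadrants are symmetric.

The $x_i$ are distinct, and so are the $y_l$, because the two links are long enough. Also
$x_i\ne y_l$, as they occur in a common facet. So $F$ is $\rho$-regular.
\end{proof}

\begin{proposition}\label{prop:count}
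For $0<\delta<1$, the number of simplicial $3$-spheres on $n$ labeled vertices with
$\kappa=O(n^{2-\delta})$ is at most $2^{O(n^{2-\delta/4}\log n)}$.
\end{proposition}

\begin{proof}
Let $\rho=\lceil n^{\delta/4}\rceil$. Choose a window for each $4\rho$-regular facet, and
call the part with $|i|,|l|\le\rho$ its core. Take a maximal family of windows whose cores
share no facet. It has at most $n^2/\rho^2$ members. Every $4\rho$-regular facet is within
$4\rho$ adjacency steps of the center of a chosen window, and so belongs to that window.

The sphere is therefore determined by $O(n^2/\rho^2)$ windows, each given by $O(\rho)$
labels, together with $O(\rho^3\kappa)$ further facets. This makes $O(n^{2-\delta/4})$
labels in all.
\end{proof}

\section{Grids}\label{sec:grids}

Two disjoint linearly ordered sets $X,Y\subseteq E$, each of size at least four, form a
\emph{grid} if there is a sign $\omega$ such that
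$$\chi(x,x',x'',y,y')=\chi(x,x',y,y',y'')=\omega$$
for all increasing choices of the arguments from $X$ and from $Y$. For $x<x'$ and $y<y'$,
let $[x,x';y,y']$ be the cocircuit $e\mapsto\omega\chi(x,x',y,y',e)$. We use the same symbol
when $x,x'$ or $y,y'$ are written in the other order. Among the elements of the grid, the
negative ones at this point are exactly those strictly between $x$ and $x'$ or between $y$
and $y'$. These signs give the following facts, which also hold with $X$ and $Y$
exchanged.

\begin{itemize}
\item[(G1)] For fixed $x,y,y'$, the points $[x,x';y,y']$ lie on a segment, in the order of
$x'\in X-x$.
\item[(G2)] In the plane $xy$, give the point $[x,x';y,y']$ the \emph{coordinates}
$(x',y')$. Two values of each coordinate give the four corners of a quadrilateral. The sign
of an element $e\notin X\cup Y$ is monotone in each coordinate, in a direction that does
not depend on the other coordinate. Indeed, otherwise $e$ would alternate in sign around
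such a quadrilateral.
\item[(G3)] In the plane $yy'$, the points $[x,x';y,y']$ with $x,x'$ consecutive are
consecutive vertices of a polygon. An element outside the grid changes sign at most twice
along them.
\end{itemize}

\subsection{Building grids}
A \emph{frame} is a grid $X_0=\{f_1<f_2<f_3<f_4\}$, $Y_0=\{g_1<g_2<g_3<g_4\}$. We enlarge
it by \emph{inner} elements, placed between $f_2$ and $f_3$ or between $g_2$ and $g_3$.
Such an enlargement $X$ of $X_0$ is \emph{convex} if $\chi(x,x',x'',g,g')=\omega$ for all
$x<x'<x''$ in $X$ and $g<g'$ in $Y_0$. Equivalently, in each of the six planes $gg'$, the
elements of $X$ are the sides, in this cyclic order, of the polygon on which $X$ is
nonnegative. Convex enlargements of $Y_0$ are defined in the same way.

\begin{lemma}\label{lem:frame}
\textup{(a)} If $X$ and $Y$ are convex, then they form a grid.

\textup{(b)} Suppose that $X+a_1,\dots,X+a_q$ are convex and that any two $a_i$ are
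separated by at least two elements of $X$. Then $X+a_1+\dots+a_q$ is convex.
\end{lemma}

\begin{proof}
(a) We use induction on the number of inner elements in a quintuple. By symmetry, let it be
$\{x,x',e,y,y'\}$ with $x,x',e\in X$, named so that $e$ is inner if any of the three is. If
$y,y'\in Y_0$, convexity gives the required sign. So let $y$ be inner, and choose
$g<y<g'$ in $Y_0-y'$.

The order of $g,y,g'$ on the line $xx'y'$ is determined by quintuples that have fewer inner
elements or have $x,x'\in X_0$. Hence $[x,x';y',y]$ lies on the segment from
$[x,x';y',g]$ to $[x,x';y',g']$. By induction $e$ has the required sign at both ends, and
thus also at this point.

(b) In each plane $gg'$, the $a_i$ cut off single, pairwise nonadjacent vertices of the
polygon.
\end{proof}

A grid disjoint from $R$ is an \emph{$R$-grid} if all pairs in $X\times Y$ are edges of
$\Delta(\M)$ and all points $[x,x';y,y']$ lie in $P(R)$.

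\begin{lemma}\label{lem:ramsey}
For every $K$ there is $s$ with the following property. Let $X,Y\subseteq E\setminus R$ be
disjoint $s$-sets such that all pairs $xy\in X\times Y$ are edges of $\Delta(\M)$. Suppose
that the sides of all polygons $Q_R(x,y)$ belong to a set $\sigma\subseteq R$ of size at
most $K$. Then five elements of $X$ and five of $Y$ form an $R$-grid.
\end{lemma}

\begin{proof}
Order $X$ and $Y$ arbitrarily. By the product Ramsey theorem \cite{GRS}, we may pass to
subsets of size $20$ with the following property: the value of $\chi$ on an increasing
quintuple in $X\cup Y\cup\sigma$ depends only on its elements in $\sigma$ and on the numbers
of its elements in $X$ and in $Y$. Let $x$ and $y$ be the tenth elements, and let $F$ be a
facet of $\Delta(X\cup Y\cup\sigma)$ containing $xy$. Then $F$ remains a facet when its
elements are moved within $X$ and $Y$, provided that their order is kept and empty gaps
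stay empty.

If $F$ has three elements in $X$, moving $y$ gives three facets on one triangle, which is
impossible. The same holds for $Y$. If $F$ contains $r\in\sigma$, we can move $x$ to three
positions and $y$ to three positions independently, carrying along an adjacent element of
$F$ if there is one. This gives a $K_{3,3}$ in the link of $r$, which is also impossible.

So $F=\{x,x',y,y'\}$. Here $x'$ is next to $x$, as otherwise the two neighbors of $x$ would
have opposite signs at the witness of $F$. Likewise $y'$ is next to $y$. All other elements
are positive at this witness. By homogeneity, $(X,Y)$ is a grid and $\sigma$ is positive at
all its points. Each of these points then lies in one of the polygons $Q_R(x,y)$, and so in
$P(R)$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $(X_0,Y_0)$ be a frame, and let $X'$ be a set such that $(X_0+x,Y_0)$ is an $R$-grid,
with $x$ inner, for every $x\in X'$. Order $X'$ as its elements cross the segment from
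$[f_2,f_1;g_2,g_3]$ to $[f_2,f_3;g_2,g_3]$. Suppose that no point of $P(R)$ lies on one
element of $Y_0$, two elements of $X'$ and a further element of $X'\cup X_0$. Then
$X_0\cup X'$ is convex.
\end{lemma}

\begin{proof}
Fix $x\in X'$ and $g\in Y_0$. In the plane $xg$, consider the quadrilateral bounded by
$f_2$, $f_3$ and the first and last elements of $Y_0-g$. It lies in $P(R)$. Inside it, the
elements of $X'-x$ cross neither each other nor $f_2,f_3$. So they cut it into strips, and
each strip meets all three elements of $Y_0-g$.

For $g=g_2$, the witness of the edge $xg_2$ shows that one strip is positive on $X'-x$. The
same follows for every other $g$, because the quadrilaterals in the planes $xg$ and $xg_2$
share their segment on the line $xgg_2$. Hence in each of the six planes $gg'$, the element
$x$ is a side of the polygon on which $X_0\cup X'$ is nonnegative, and it has the same two
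neighbors in all six.

Each of these polygons has $f_3,f_4,f_1,f_2$ as consecutive sides, since no element of $X'$
cuts off a vertex between them. So the six cyclic orders agree, and $X_0\cup X'$ is convex
in this common order. By Lemma~\ref{lem:frame} and (G1), it is the stated order.
\end{proof}

\subsection{A forbidden configuration}
Let $(X,Y)$ be a grid that enlarges a frame, and let $c\notin X\cup Y$. A pair $(a,b)$ of
inner elements is \emph{rising} for $c$ if $c$ is negative at $[a,x;b,y]$ whenever $x<a$ and
$y<b$, and positive whenever $x>a$ and $y>b$. Two rising pairs cannot satisfy $a<a'$ and
$b<b'$, since $c$ would have both signs at $[a,a';b,b']$.

Let $p=(a,b)$ and $q=(a',b')$ be rising, with $a<a'$ and $b'<b$. We say that $p$ is
\emph{thin towards} $q$ if $c$ is positive at some point $[a,x;y,y']$ with $x<a$ and
$b'<y<y'<b$. Symmetrically, $q$ is \emph{thin towards} $p$ if $c$ is positive at some point
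$[x,x';b',y]$ with $y<b'$ and $a<x<x'<a'$.

\begin{lemma}\label{lem:thin}
If $p$ is thin towards $q$, then $c$ is negative at $[a,x;b,y]$ for all $x\ne a$ and $y<b'$.
If $q$ is thin towards $p$, then $c$ is negative at $[a',x;b',y]$ for all $x<a$ and
$y\ne b'$.
\end{lemma}

\begin{proof}
The two statements are symmetric, and we prove the first. Let $c$ be positive at
$[a,x_1;y_1,y_2]$, where $x_1<a$ and $y<b'<y_1<y_2<b$. Write $[\cdot,\cdot]$ for
$[a,x_1;\cdot,\cdot]$. Since $p$ is rising, $c$ is negative at $[y_1,b]$ and at $[y,b]$.

By (G1), the points $[y_1,y]$, $[y_1,y_2]$, $[y_1,b]$ lie on a segment in this order. So $c$
is positive at $[y_1,y]$. The same argument for $[y,b']$, $[y,y_1]$, $[y,b]$ shows that $c$
is positive at $[y,b']=[a,x_1;y,b']$.

Since $q$ is rising, $c$ is negative at $[a,a';y,b']$. By (G2), the sign of $c$ in the plane
$ay$ is therefore decreasing in the first coordinate. It is negative at $(x,b)$ for all
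$x<a$, and hence for all $x\ne a$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p_i=(a_i,b_i)$, $i=1,2,3$, be rising for $c'$, with $a_1<a_2<a_3$ and $b_3<b_2<b_1$.
Suppose that $p_1$ and $p_3$ are thin towards $p_2$. Let $ab\in X\times Y$ be an edge of
$\Delta(\M)$ such that $a$ and its two neighbors lie strictly between $a_1$ and $a_2$, and
$b$ and its two neighbors lie strictly between $b_3$ and $b_2$. Then no element
$c\notin X\cup Y$ is negative at all three points
$$[a,f_1;b,g_1],\qquad[a,f_1;b,g_4],\qquad[a,f_4;b,g_1].$$
\end{lemma}

\begin{proof}
Consider the three planes $ab$, $f_1b$ and $ag_1$. In each of them $c'$ is negative at the
points with coordinates $p_1$, $p_2$ and $p_3$. For $p_2$ this holds because $p_2$ is
rising, and for $p_1,p_3$ it holds by Lemma~\ref{lem:thin}.

Suppose that in one of these planes $c'$ is positive at a point $(x,y)$ with $a_1<x<a_2$ and
$b_3<y<b_2$. Then $p_1,p_2,p_3$ lie in the upper left, upper right and lower right quadrants
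of that point. By (G2), the sign of $c'$ in that plane is decreasing in both coordinates.

In the plane $ab$, the witness of $ab$ lies in the quadrilateral bounded by the neighbors of
$a$ and $b$. So $c'$ is positive at one of its corners $(x,y)$, and the previous paragraph
applies. Thus $c'$ is negative at $[a,f_4;b,g_4]$, and positive at $[a,f_1;b,y]$ and
$[a,x;b,g_1]$. The last two points allow us to apply the same paragraph in the planes $f_1b$
and $ag_1$. Comparing with $p_1$ and $p_3$ respectively, we find that $c'$ is negative at
$[a,f_1;b,g_4]$ and at $[a,f_4;b,g_1]$.

Now take the quadrilateral bounded by $f_1,f_4,g_1,g_4$ in the plane $ab$. We have shown that
$c'$ is negative along its sides $f_4$ and $g_4$. If $c$ is negative at the three stated
corners, then the part where $c$ is nonnegative is empty or is a triangle with all its
vertices on these two sides. So $c$ and $c'$ are nowhere both positive in the quadrilateral.
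But it contains the witness of $ab$, a contradiction.
\end{proof}

\section{Edge-disjoint triangles}\label{sec:triangles}

\begin{theorem}\label{thm:little}
We have $\kappa(\Delta(\M))=o(n^2)$, uniformly in $\M$.
\end{theorem}

We shall place the edges $ab$ of many triangles $abc$ in one large grid. The grid will be
chosen so that the triangles with a given $c$ are spread over many rows and columns. They
then trace a thin strip, and Lemma~\ref{lem:two} applies.

\begin{proof}
Suppose that the statement fails along a sequence with $n\to\infty$. After a random
partition $E=A\cup B\cup C$, there are at least $\alpha n^2$ edge-disjoint triangles
$(a,b,c)\in A\times B\times C$, for some fixed $0<\alpha<1$. We call $c$ the \emph{color} of
the triangle. Implied constants may depend on $\alpha$. Put
$$J=10^6,\quad h=n^{1/(2J)},\quad k=\lceil h^{1.01}\rceil,\quad t=h^{20},\quad
u_j=n^{0.9}h^{-j}\ \ (0\le j\le J).$$

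\medskip\noindent\emph{Step 1: Lists and clusters.}
Take nested random sets $R_*\subseteq R_0\subseteq\dots\subseteq R_J$, sampled at rates
$t/n,1/u_0,\dots,1/u_J$. By Lemma~\ref{lem:lists}, Chernoff's inequality and a union bound,
we can fix them so that:
\begin{itemize}
\item $5\le|R_*|\le2t$ and $|R_J|\le2n^{0.6}$;
\item $|v^-|\le5(n/t)\ln n$ for every vertex $v$ of $P(R_*)$;
\item each $R_j$ has lists as in Lemma~\ref{lem:lists} with $\beta=\alpha/(2J+2)$, which we
call the lists of level $j$;
\item every list of level $j<J$ contains $O(h)$ elements of $R_{j+1}$.
\end{itemize}
Discard the triangles that meet $R_J$, and those whose edge $ab$ has no list at some level.
Each remaining triangle $\tau$ has a list $L_j(\tau)\supseteq N_{R_j}(a,b)\supseteq\tau$ at
every level. At each level $\sum_L|L|^2=O(n^2)$. So we can keep a family $\T$ of
$\Omega(n^2)$ triangles such that
\begin{equation}\label{eq:few}
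\text{each of the pairs $ac$ and $bc$ lies in $O(1)$ lists.}
\end{equation}

Two elements of $A$, or two of $B$, are in the same \emph{cluster} if they are negative at
the same vertices of $P(R_*)$. Every six elements form a circuit, so the sets $z^-$ shatter
no $6$-set. The dual set system thus has VC-dimension at most $63$, and the Sauer--Shelah
lemma \cite[Chapter 10]{Mat02} shows that there are $O(t^{126})\le n^{0.01}$ clusters. For a
triangle $(a,b,c)$ we write $X$ and $Y$ for the clusters of $a$ and $b$.

\medskip\noindent\emph{Step 2: Choosing a level.}
Let $\nu_j(\tau)$ be the number of triangles in $\T$ with the same $(c,X,Y,L_j)$ as $\tau$.
These numbers are not updated when further triangles are discarded.

By edge-disjointness, $\nu_J=O(u_J)$. At level $0$ there are $O(n^{2.02}/u_0)$ possible
quadruples, so all but $o(n^2)$ triangles have $\nu_0\ge u_0n^{-0.021}$. For these,
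$\nu_0/\nu_J\ge n^{0.475}=h^{0.95J}$. Hence there is $j<J$ such that $\Omega(n^2)$ triangles
satisfy
\begin{equation}\label{eq:decay}
\nu_{j+1}(\tau)\le h^{-0.95}\nu_j(\tau)\le k^{-0.9}\nu_j(\tau).
\end{equation}
Keep only these. Write $R=R_j$, $R'=R_{j+1}$, $u=u_j$ and $L=L_j(\tau)$.

\medskip\noindent\emph{Step 3: Few crossings.}
By Lemma~\ref{lem:sixteen}, a list $L$ is covered by $O(1)$ sets $v^-$ with $v$ a vertex of
$P(R_*)$. A cluster that meets such a set is contained in it. So the clusters meeting $L$
have total size $O(n\ln n/t)$. Since $u\ge n^{0.4}$, only $o(u)$ elements of $L$ belong to
clusters $X$ that violate
\begin{equation}\label{eq:dense}
|X\cap L|\ge\max\big(|X|u\sqrt t/n,\ n^{0.3}\big).
\end{equation}
Each of these elements lies in $O(u)$ triangles inside $L$. After discarding $o(n^2)$
triangles, both clusters of every triangle satisfy \eqref{eq:dense}.

We claim that all but $o(n^2)$ of the remaining triangles also satisfy
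\begin{equation}\label{eq:cross}
\text{at most $t^{-1/4}|X\cap L|^2$ pairs from $X\cap L$ cross in $Q_R(a,b)$.}
\end{equation}
Fix $X$ and a power of two $\ell$, and consider the triangles with
$\ell\le|X\cap L|<2\ell$. If $x,x'$ cross at a point $z\in Q_R(a,b)$, then all elements that
are nonpositive at $z$ belong to $L$. By Lemma~\ref{lem:CS}(b) there are $O(|X|^2\ell)$
possible triples $\{a,x,x'\}$.

For a given triple, the points $z$ lie on the segment in which its line meets $P(R)$. Each
possible $b$ is nonpositive at the first or at the last of these points, so there are $O(u)$
choices for $b$. Hence there are $O(|X|^2\ell u)$ crossings in all, and
$O(t^{1/4}|X|^2u/\ell)$ triangles violate \eqref{eq:cross}. Summing over the values of $\ell$
allowed by \eqref{eq:dense} gives $O(t^{-1/4}|X|n)$, and summing over $X$ proves the claim.

Discard the triangles that violate \eqref{eq:cross} or its analogue for $Y$. Since
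$$\sum_{L,X,Y}|X\cap L|\,|Y\cap L|=O(n^2),$$
some triple $(L,X,Y)$ carries $\Omega(|X\cap L||Y\cap L|)>0$ of the remaining triangles. Fix
it and keep only its triangles. From now on, write $X$ and $Y$ for $X\cap L$ and $Y\cap L$.

The \emph{mass} of a set of triangles is its size divided by $|X||Y|$. Let
$H\subseteq X\times Y$ be the graph formed by the edges $ab$ of the kept triangles. Let
$\nu(c)$ be the common value of $\nu_j$ on those of color $c$. Then
\begin{equation}\label{eq:sum}
\sum_c\nu(c)\le|X||Y|.
\end{equation}

\medskip\noindent\emph{Step 4: A large grid.}
The graph $H$ has density $\Omega(1)$, and $|X|,|Y|\ge n^{0.3}$. By two applications of
Jensen's inequality, for fixed $s$ a positive proportion of the pairs of $s$-subsets of $X$
and $Y$ are complete in $H$. By Lemmas~\ref{lem:lists}(3) and~\ref{lem:ramsey}, a positive
proportion of the pairs of ordered $5$-tuples are $R$-grids that are complete in $H$.

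By averaging, there is a frame $(X_0,Y_0)$ such that $(X_0+a,Y_0+b)$ is such a grid, with $a$
and $b$ inner, for triangles of mass $\Omega(1)$. Keep only these triangles. Let $X_*$ be the
set of their elements $a$, ordered as in Lemma~\ref{lem:convex}. Then $|X_*|=\Omega(|X|)$.

Call a triple in $X_*\cup X_0$ \emph{bad} if it has at least two elements in $X_*$ and its
line meets an element of $Y_0$ inside $P(R)$. All pairs in $(X_*\cup X_0)\times Y_0$ belong to
$H$. So by \eqref{eq:cross} there are $O(t^{-1/4}|X|^3)$ bad triples inside $X_*$, and
$O(t^{-1/4}|X|^2)$ bad triples that meet $X_0$.

Cut $X_*$ into $k$ intervals of nearly equal size and choose $x_i$ at random in the $i$th
one. Choose also a random $a\in X_*$. The probability that $X_0\cup\{x_1,\dots,x_k,a\}$
contains a bad triple is $O(k^3t^{-1/4})=o(1)$. By Lemma~\ref{lem:convex}, we can fix the
$x_i$ so that this set is convex for all but $o(|X|)$ choices of $a$. Choose
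$y_1,\dots,y_k$ in the same way.

By Lemma~\ref{lem:frame} we obtain a grid $\Gamma$, which we index as
$x_{-1},\dots,x_{k+2}$ and $y_{-1},\dots,y_{k+2}$. After discarding mass $o(1)$, every
triangle has $a,b\notin\Gamma$, and $\Gamma+a+b$ is a grid. The triangle lies in the
\emph{tile} $(i,l)$, in \emph{column} $i$ and \emph{row} $l$, if $x_i<a<x_{i+1}$ and
$y_l<b<y_{l+1}$. Each tile carries mass $O(k^{-2})$. By Lemma~\ref{lem:frame}, several
triangles can be inserted into $\Gamma$ at once if their columns pairwise differ by at least
two and their rows do too.

\medskip\noindent\emph{Step 5: Each color is spread out.}
Put $z_{il}=[x_i,x_{i+1};y_l,y_{l+1}]$. The points of the frame lie in $P(R)$, so by repeated
use of (G1) every $z_{il}$ does too. A tile is \emph{occupied} if it contains a triangle. It is
\emph{clear} for an element $e$ if $e$ is positive at the nine points $z_{i'l'}$ with
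$|i'-i|,|l'-l|\le1$. We claim that for $e\in C\cup R'$,
\begin{equation}\label{eq:clear}
\text{all but $O(k)$ occupied tiles are clear for $e$.}
\end{equation}
Indeed, let $(a,b,c)$ lie in the tile $(i,l)$. Since $e$ is positive at the witness of $ab$,
it is positive at some $[a,x;b,y]$ with $x\in\{x_i,x_{i+1}\}$ and $y\in\{y_l,y_{l+1}\}$. Two
applications of (G1) show that it is positive at one of the nine points. So if the tile is not
clear, then $e$ changes sign among these points. By (G3), $e$ has only $O(k)$ sign changes
along all rows and columns, and \eqref{eq:clear} follows.

If $(a,b,c)$ lies in the tile $(i,l)$, then $z_{il}$ is in the wedge of $ab$, so
$z_{il}^-\subseteq L$. The list $L$ contains $O(h)$ elements of $R'$. By \eqref{eq:clear}, only
$O(hk)=o(k^2)$ occupied tiles have $z_{il}\notin P(R')$. Discard the triangles in these tiles.

Now fix a triangle $(a,b,c)$ in column $i$, and let $\tau'=(a',b',c)$ be any triangle of the
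same color in a tile $(i,l)$. The point $z_{il}$ lies in $P(R')$ and is negative on $a'$, $b'$
and $a$. Hence $a\in N_{R'}(a',b')$, and $L_{j+1}(\tau')$ contains both $a$ and $c$. By
\eqref{eq:few} there are $O(1)$ possibilities for this list. Rows are treated in the same way,
using the pair $bc$. By \eqref{eq:decay},
\begin{equation}\label{eq:spread}
\text{each row and column has $O(k^{-0.9}\nu(c))$ triangles of color $c$.}
\end{equation}

\medskip\noindent\emph{Step 6: Two strips.}
The witness of a triangle $(a,b,c)$ lies in the quadrilateral bounded by the neighbors of $a$
and $b$ in $\Gamma$. So $c$ takes both signs at its corners. By (G2), the pair $(a,b)$ is
rising for $c$ in $\Gamma+a+b$ after possibly reversing one or both orders. Reversal takes
grids to grids. We may thus keep a quarter of the triangles and assume that all of them are
rising for their colors. By (G1), this property persists when elements are inserted into other
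columns and rows.

Let $w=\lfloor\sqrt k\rfloor$. Among $w$ consecutive tiles of a column, all but $O(k^{0.4})$ of
the occupied ones have at least $k^{0.4}$ occupied tiles within $w$ steps below them. The
exceptional tiles carry total mass $O(k^{-0.1})$. For each color $c$, by \eqref{eq:clear} only
$O(k^{0.6})$ columns contain at least $k^{0.4}$ occupied tiles that are not clear for $c$. By
\eqref{eq:sum} and \eqref{eq:spread}, the triangles that lie in such a column for their own
color have total mass $O(k^{-0.3})$. The same estimates hold for rows.

After discarding mass $o(1)$, every triangle therefore has a tile that is clear for its color
at most $w$ steps below it, and another at most $w$ steps to its left.

Call two triangles \emph{distant} if their columns differ by more than $w+2$ and their rows do
too. Of two distant triangles with the same color $c$, one is to the upper left of the other,
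because both are rising. Each is also thin towards the other. Indeed, let $(a,b,c)$ be the
upper one, and let $(i,l)$ be its clear tile below. Then $c$ is positive at $z_{i-1,l}$ and
$z_{il}$, and hence at $[a,x_i;y_l,y_{l+1}]$ by (G1). For the lower triangle, use the clear
tile to its left.

Call a triangle \emph{central} if there is a distant triangle of its color to its upper left
and another to its lower right. The triangles of color $c$ with no such neighbor to the upper
left are pairwise not distant. So they lie in $O(w)$ rows and columns, and by
\eqref{eq:spread} there are $O(k^{-0.4}\nu(c))$ of them. The same holds for the lower right.
Thus the central triangles have mass $\Omega(1)$ and occupy $\Omega(k^2)$ tiles.

Some $w$ consecutive tiles on a diagonal therefore include three tiles with central triangles.
In particular, there are central triangles $(a,b,c)$ and $(a_2,b_2,c')$ in tiles $(i,l)$ and
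$(i+d,l+d)$, where $2\le d\le w$.

Since $(a,b)$ is rising, $c$ is negative at $[a,f_1;b,g_1]$. Lemma~\ref{lem:thin}, applied to
$(a,b)$ and each of its two distant neighbors, shows that $c$ is also negative at
$[a,f_1;b,g_4]$ and $[a,f_4;b,g_1]$. On the other hand, insert $(a,b)$, $(a_2,b_2)$ and the two
distant neighbors of the latter into $\Gamma$. They satisfy the hypotheses of
Lemma~\ref{lem:two}, which says that no such $c$ exists. This contradiction proves the theorem.
\end{proof}

\section{The power saving}\label{sec:power}

We now apply Theorem~\ref{thm:little} to a sample of constant size, and recurse. Let
$A,B,C\subseteq E$ be disjoint. The \emph{cost} of a box
$A'\times B'\times C'\subseteq A\times B\times C$ is
$$\left(\frac{|A'||B'||C'|}{|A||B||C|}\right)^{2/3}.$$

\begin{lemma}\label{lem:cover}
There are constants $N$ and $q$ such that, if $|A|,|B|,|C|\ge N$, then the triangles of
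$\Delta(\M)$ in $A\times B\times C$ can be covered by at most $q$ boxes of total cost at most
$1/2$.
\end{lemma}

\begin{proof}
Restrict $\M$ to $A\cup B\cup C$. Let $\mu$ be the measure that is uniform of total weight one
on each of the three parts. For any sets $U_1,U_2,U_3$, the triangles whose vertices lie in
$U_1,U_2,U_3$ in some order are covered by six boxes, each of cost at most
$(\mu(U_1)\mu(U_2)\mu(U_3))^{2/3}$. We refer to this as \emph{using} $(U_1,U_2,U_3)$.

Choose constants $D\ll\rho\ll t\ll N$. Below, $o(\cdot)$ refers to $t\to\infty$ with $D$ and
$\rho$ fixed. Let $R$ contain each element $e$ independently with probability $t\mu(e)$. We
work on the event $5\le|R|\le6t$, which has probability $1-o(1)$. On this event the number of
boxes used will be bounded in terms of $t$. So it suffices to make the expected cost small.

The triangles that meet $R$ are covered at cost $O((t/N)^{2/3})$. Let $abc$ be any other
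triangle, and let $Z$ be the four-dimensional cell in $P(R)$ on which $a,b,c$ are nonpositive.
It has a vertex not on $c$, and this vertex lies in a polygon $\Pi$ of $P(R)$.

For a vertex $v$ of $P(R)$, let $L_v$ be the union of the negative sets of the vertices within
distance $D$ of $v$. Put $\lambda_v=\mu(L_v)$. By Lemma~\ref{lem:CS},
\begin{equation}\label{eq:moments}
\Ex\sum_v\lambda_v^i=O_D(t^{2-i}).
\end{equation}
If $Z$ meets the boundary of $\Pi$, or if $\Pi$ has at most $D$ vertices, then $a,b,c\in L_v$
for some $v$. We first treat the other case.

\medskip\noindent\emph{Large polygons.}
Suppose that $\Pi$ has $r>D$ vertices and that $Z\cap\Pi$ lies in its interior. Then
$Z\cap\Pi$ is a triangle bounded by $a,b,c$. The part of this plane on which all three are
positive is antipodal to it, and so misses $\Pi$. Hence one of them, say $a$, is negative at
$r/3$ or more vertices of $\Pi$. Also, $b$ is negative at one end of the chord $a$, and $c$ is
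negative at the other.

For an edge $\gamma$ of $\Pi$, let $U_\gamma$ be the union of the negative sets of its ends.
Put $W=\sum_\gamma\mu(U_\gamma)^2$. Let $U_{\gamma\gamma'}$ be the set of elements that cross
the distinct edges $\gamma,\gamma'$ and are negative at $r/3$ or more vertices of $\Pi$. Then
$$\sum_{\gamma,\gamma'}\mu(U_{\gamma\gamma'})\le\frac6r\sum_\gamma\mu(U_\gamma)\le6\sqrt{W/r}.$$
Use all triples $(U_{\gamma\gamma'},U_\gamma,U_{\gamma'})$. By H\"older's inequality, the cost
is $O((W/r)^{1/3}W^{2/3})=O(D^{-1/3}W)$. By Lemma~\ref{lem:CS}, the expected cost over all such
polygons is $O(D^{-1/3})$, with an absolute constant.

\medskip\noindent\emph{Irregular vertices.}
It remains to cover the triangles inside each $L_v$. Regard $v$ as a facet of $\Delta(R)$. By
Theorem~\ref{thm:little} and Lemma~\ref{lem:regular}, only $o(t^2)$ vertices $v$ are not
$\rho$-regular. For these, use $(L_v,L_v,L_v)$. By the Cauchy--Schwarz inequality and
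\eqref{eq:moments} with $i=4$, the expected cost is $o(1)$.

\medskip\noindent\emph{Bent elements.}
For every other $v$ fix a window, and let $v_{il}$ be the vertices of $P(R)$ that correspond to
its facets. Call $e\notin R$ \emph{straight} at $v$ if its sign at $v_{il}$ depends only on $i$
or only on $l$. Let $B_v$ be the set of elements outside $R$ that are not straight at $v$.

If $e\in B_v$, then $e$ changes sign in both directions within some $2\times2$ block of the
window. Otherwise every sign change would extend across the whole window, and changes in the
two directions would meet in a block after all. The block is the vertex set of a quadrilateral
of $P(R)$, and $e$ is negative at one or three of its corners. Hence the corresponding edge of
$\Delta(R+e)$ has degree five or three, and $e$ is in its link.

Let $\phi(e)$ be the number of edges of degree three or five in $\Delta(R+e)$ that have $e$ in
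their link. This number is independent of whether $e\in R$. By Theorem~\ref{thm:little} and
Lemma~\ref{lem:regular},
$$\sum_e t\mu(e)\,\Ex\phi(e)=\Ex\sum_{e\in R}\phi(e)=o(t^2).$$
Each quadrilateral lies in $O_\rho(1)$ windows, so $\Ex\sum_v\mu(B_v)=o(t)$. Use
$(B_v,L_v,L_v)$ for all regular $v$. By H\"older's inequality, the expected cost is
$$O\Big(\big(\Ex\textstyle\sum_v\mu(B_v)\big)^{2/3}
\big(\Ex\textstyle\sum_v\lambda_v^4\big)^{1/3}\Big)=o(1).$$

\medskip\noindent\emph{Straight elements.}
Finally, let $a,b,c\in L_v$ all be straight at $v$. The signs of two of them depend on the same
coordinate only, say on $l$. These two belong to $L_{v_{i0}}$ for all $|i|\le\rho$. The
$v_{i0}$ are consecutive vertices of a polygon of $P(R)$.

Partition the vertices of each polygon with more than $2\rho$ vertices into paths $I$, each
with between $\rho/2$ and $\rho$ vertices. Using
$$\Big(\bigcap_{v\in I}L_v,\ \bigcap_{v\in I}L_v,\ \bigcup_{v\in I}L_v\Big)$$
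for every path covers all remaining triangles. The cost for $I$ is
$$O\Big(|I|^{-4/3}\big(\textstyle\sum_{v\in I}\lambda_v\big)^2\Big)
=O\Big(\rho^{-1/3}\textstyle\sum_{v\in I}\lambda_v^2\Big).$$
By \eqref{eq:moments}, the expected total is $O_D(\rho^{-1/3})$.

Altogether, the expected cost is $O(D^{-1/3})+O_D(\rho^{-1/3})+o(1)+O((t/N)^{2/3})$. This is
less than $1/4$ for suitable constants, so some sample gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Choose $\theta$ with $1/2\le\theta<2/3$ and $q^{1-3\theta/2}\,2^{-3\theta/2}\le1$. We show by
induction on $V=|A||B||C|$ that at most $NV^\theta$ edge-disjoint triangles of $\Delta(\M)$ lie
in $A\times B\times C$.

Their number is at most the product of the sizes of the two smaller parts. If some part has
fewer than $N$ elements, this is at most $N\sqrt V$. Otherwise, take the boxes of
Lemma~\ref{lem:cover}, of sizes $V_i<V$. By H\"older's inequality,
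$$\sum_i(V_i/V)^\theta\le q^{1-3\theta/2}\Big(\sum_i(V_i/V)^{2/3}\Big)^{3\theta/2}\le1,$$
which completes the induction.

Given any family of triangles, a random partition of $E$ into three parts makes $2/9$ of them
tripartite on average. Hence $\kappa(\Delta(\M))=O(n^{3\theta})$, and we may take
$\delta=2-3\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower}. The upper bound, with $\varepsilon=\delta/5$,
follows from Theorem~\ref{thm:triangles} and Proposition~\ref{prop:count}. The two limits follow
from $s(n)\ge2^{\Omega(n^2)}$ \cite[Corollary 1.2]{NSW} and $p(n)\le2^{O(n\log n)}$ \cite{GP}.
\end{proof}

\end{document}
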